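\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{excont}{Example \ref{ex:run}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{\bf Solvent Limits in Cyclic Chromatography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Preparative chromatography separates a mixture by cycling it through adsorbent columns, and pays for the separation in solvent. We determine how little solvent any cyclic process can use, for the competitive Langmuir isotherm with any number of solutes. A one-parameter family of convex inequalities holds for every flowsheet and schedule. We prove that, with ideal columns, these inequalities are also sufficient, and obtain the minimum in closed form. The simulated moving bed, at the optimum given by triangle theory, exceeds this minimum for every binary feed. The ratio tends to two for difficult separations and is unbounded in general.
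\end{abstract}

\section{Introduction}

Chromatography is used at industrial scale to separate sugars, xylenes and enantiomers. A dissolved mixture is pumped through columns that hold back some solutes more than others. The products come out diluted, and the added solvent must later be evaporated. The volume of solvent per volume of feed is therefore a basic measure of cost.

The reference process is the \emph{simulated moving bed} (SMB), in which inlets and outlets advance periodically around a ring of columns \citep{broughton}. It is designed by \emph{triangle theory}, which gives its best operating point for two solutes in closed form \citep{storti,mazzotti}. Many modifications have been proposed. They switch the ports asynchronously \citep{varicol}, modulate the flow rates \citep{powerfeed} or the feed concentration \citep{modicon}, or store and recycle fractions of the effluent \citep{kessler}.

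Each scheme is assessed by optimizing within its own family. Such comparisons cannot say how much remains to be gained, because the next scheme may lie outside the family. To our knowledge, the least solvent use over all cyclic processes has not been determined, even for two solutes. We address three questions:
\begin{enumerate}[label=(\roman*)] \it
\item Which separations can be carried out by some cyclic process?
\item How much solvent does a complete separation of $N$ solutes require?
\item Does the simulated moving bed attain this minimum?
\end{enumerate}
The difficulty is that there is no bound on the number of columns, the length of the cycle or the complexity of the recycles. A lower bound must hold without knowledge of the concentration profiles, and a matching design must be found in the same unbounded class.

\subsection{Contributions}

We answer all three questions for the competitive Langmuir isotherm, the model for which triangle theory is usually stated.

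\paragraph{The Model}
A plant consists of finitely many columns and tanks. Streams may be split, merged, stored and recycled on any schedule. The only requirement is that the plant return to its initial state at the end of a cycle. The isotherm is fixed, and no solvent is evaporated inside the plant. Our lower bounds allow dispersion and finite mass transfer, with coefficients common to all solutes. Our constructions use the ideal columns of equilibrium theory.

\paragraph{Main Results}
There is an explicit family of convex functions $\varphi_\theta$ of the composition, none of which can increase, in total, from the feeds to the products of a cycle (Theorem~\ref{thm:necessary}). Our main result is the converse. Apart from conservation of mass and volume, these inequalities are the only obstruction (Theorem~\ref{thm:sufficient}). This holds for any number of products of any purity, and any number of feeds containing all the solutes.

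The least solvent for a complete separation follows in closed form (Theorem~\ref{thm:solvent}). For two solutes with Henry constants $H_1<H_2$ and scaled feed concentrations $c_1,c_2$, it is
\[
D^*=\frac{\sqrt{\big(H_2(1+c_1)-H_1(1+c_2)\big)^2+4H_1H_2c_1c_2}}{H_2-H_1}
\]
per unit of feed. The SMB optimum exceeds it by exactly $(H_1c_1+H_2c_2)/(H_2-H_1)$ (Proposition~\ref{prop:smb}). In our running example the SMB needs $6$ volumes of solvent, an explicit two-column cycle needs $5$, and the infimum over all cycles is $5/2$.

\subsection{Related Work}

The closest results concern particular processes. \citet{storti} and \citet{mazzotti} solve the four-zone unit; see \citet{rajendran} for a review. \citet{bailly} treat a column with recycle, and \citet{siitonen} give a common design theory for several standard processes. \citet{wankat} compares the solvent use of SMB cascades for three solutes with linear isotherms. \citet{kawajiri} optimize numerically over a superstructure containing many SMB variants. Our bounds do not fix a flowsheet or a superstructure.

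Several of our tools are classical. The characteristic coordinates of Section~\ref{sec:coordinates} are those of \citet{helfferich} and \citet{rhee}, and the same algebra underlies the distillation equations of \citet{underwood}. Ideal Langmuir chromatography is a system of the class introduced by \citet{temple}. Piecewise affine entropies such as $\varphi_\theta$ are known in that theory \citep{james,serre}, and Theorem~\ref{thm:necessary} is a short consequence of them. Deriving thermodynamic functions by separating a cone of cyclic processes is an idea of \citet{feinberg}. What we add is a family of realizable cycles rich enough to leave no other separating function, and the exact optimum that results.

\section{Model \& Preliminaries}

There are $N\ge2$ solutes in one solvent, and volumes are additive. We measure each solute in units of the reciprocal of its Langmuir constant. A fluid of composition $c\in\R_+^N$ is then in equilibrium with the adsorbent loading
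\[
q_i(c)=\frac{H_ic_i}{\delta(c)},\qquad \delta(c)=1+\sum_jc_j,\qquad 0<H_1<\dots<H_N .
\]
Write $h_i=1/H_i$ and $h_0=\infty$, so that $h_0>h_1>\dots>h_N$. Pure solvent is $c=0$. Appendix~\ref{app:notation} collects the notation.

\subsection{Characteristic Coordinates}\label{sec:coordinates}

Throughout, $\theta$ is a positive number different from every $h_i$. Define two affine functions with the same linear part,
\[
L_\theta(c)=\sum_i\frac{h_ic_i}{\theta-h_i}-1,\qquad
M_\theta(q)=\sum_i\frac{h_iq_i}{\theta-h_i}-\frac1\theta ,
\]
and their positive parts $\varphi_\theta=L_\theta^+$ and $\psi_\theta=M_\theta^+$. For numbers $b_k\in(h_k,h_{k-1})$, consider the convex set
\[
K=\{c\in\R_+^N: L_{b_k}(c)\le0\text{ for }k=1,\dots,N\}.
\]

\begin{proposition}\label{prop:coordinates}
For all $c\in\R_+^N$,
\begin{equation}\label{eq:sign}
M_\theta(q(c))=\frac{L_\theta(c)}{\theta\,\delta(c)} .
\end{equation}
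The identity
\begin{equation}\label{eq:product}
L_\theta(c)=-\prod_k\frac{\theta-u_k}{\theta-h_k}\qquad\text{for all }\theta
\end{equation}
defines a bijection between $c\in K$ and $u\in\prod_k[h_k,b_k]$. In these coordinates,
\begin{equation}\label{eq:cu}
c_i=\frac{u_i-h_i}{h_i}\prod_{k\ne i}\frac{u_k-h_i}{h_k-h_i},\qquad \delta=\prod_k\frac{u_k}{h_k},
\end{equation}
and
\begin{equation}\label{eq:lambda}
\frac{\partial q}{\partial u_k}=\lambda_k\frac{\partial c}{\partial u_k},\qquad\text{where }\ \lambda_k=\frac1{u_k\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\theta/(\theta-h_i)=1+h_i/(\theta-h_i)$, we have $\sum_ic_i/(\theta-h_i)=(\delta+L_\theta)/\theta$. Dividing by $\delta$ gives \eqref{eq:sign}.

For $c\in K$, the function $p(\theta)=-L_\theta(c)\prod_j(\theta-h_j)$ is a monic polynomial of degree $N$. It satisfies $(-1)^kp(h_k)\ge0\ge(-1)^kp(b_k)$, so it has a root $u_k$ in each of the $N$ disjoint intervals $[h_k,b_k]$. This is \eqref{eq:product}. Taking residues at $h_i$, and evaluating at $\theta=0$, gives \eqref{eq:cu}. Conversely, for $u$ in the box, \eqref{eq:cu} defines $c\ge0$, partial fractions give \eqref{eq:product}, and \eqref{eq:product} gives $L_{b_k}(c)\le0$.

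Finally, vary $u_k$ alone. Then $L_\theta=A(\theta-u_k)$ and $\delta=Bu_k$ with $A,B$ constant, so $M_\theta=(A/B)(1/u_k-1/\theta)$ by \eqref{eq:sign}. Hence $\partial M_\theta/\partial u_k=\lambda_k\,\partial L_\theta/\partial u_k$. The vectors $(h_i/(\theta-h_i))_i$ span $\R^N$ as $\theta$ varies, and \eqref{eq:lambda} follows.
\end{proof}

We identify a composition with its coordinates $u$. By \eqref{eq:cu}, varying one coordinate moves $c$ affinely along a straight segment. Solvent is $u=h$. The \emph{$k$-th axis}, on which $u_j=h_j$ for all $j\ne k$, consists of pure solute $k$ at concentration $u_k/h_k-1$. On this axis,
\begin{equation}\label{eq:axis}
L_\theta=\frac{u_k-\theta}{\theta-h_k}.
\end{equation}
If $c$ contains every solute, then $L_\theta(c)$ is strictly decreasing on each interval $(h_k,h_{k-1})$ and has one zero $u_k$ there. Such a $c$ belongs to $K$ whenever $b\ge u$.

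\begin{example}\label{ex:run}
Let $N=2$, $(H_1,H_2)=(1,2)$, and let the feed be $c^F=(\frac12,\frac32)$. Its coordinates are $u^F=(2,\frac34)$. With $b=u^F$, the set $K$ is the quadrilateral with vertices $0$, $(1,0)$, $c^F$ and $(0,\frac12)$.
\end{example}

\subsection{Columns and Cycles}

A column occupies $z\in[0,1]$. It has fluid volume $\varepsilon$, adsorbent volume $S$ and flow rate $Q(t)\ge0$, and it obeys
\begin{equation}\label{eq:column}
\varepsilon\,\partial_tc+S\,\partial_tq+Q\,\partial_zc=\nu\,\partial_z^2c .
\end{equation}
The flow may be reversed by exchanging the two ends.

In a \emph{non-ideal} column, either $q=q(c)$ or $\partial_tq=\kappa\,(q(c)-q)$. The scalars $\nu(t)\ge0$ and $\kappa\ge0$ are common to all solutes. We take classical solutions, with the Danckwerts conditions $Qc-\nu\partial_zc=Qc_{\rm in}$ at $z=0$ and $\nu\partial_zc=0$ at $z=1$.

In an \emph{ideal} column, $\nu=0$ and $q=q(c)$. Shocks form, and we impose the usual entropy condition. Whenever convex functions $\varphi$ and $\psi$ have a common subgradient at each equilibrium pair $(c,q(c))$, we require
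\begin{equation}\label{eq:entropy}
\partial_t\big(\varepsilon\varphi(c)+S\psi(q)\big)+Q\,\partial_z\varphi(c)\le0
\end{equation}
in the sense of distributions up to the boundary, with boundary values $c_{\rm in}$ and $c_{\rm out}$.

\begin{definition}[Cycle]
A \emph{plant} is a finite collection of columns and stirred tanks, with time-dependent flows and connections. A \emph{cycle} is an operation of a plant over a finite time, after which every column and tank has its initial contents. It draws on finitely many feeds, and collects its outputs in finitely many product vessels. Its \emph{net result} is the signed measure $\mu$ that gives each composition the volume produced minus the volume consumed.
\end{definition}

We write $[c]$ for a unit volume of composition $c$, and $\pair f\mu=\sum_cf(c)\mu(c)$ and $\|\mu\|=\sum_c|\mu(c)|$. Net results can be added and multiplied by positive numbers, by running plants side by side and rescaling them. A fluid that is both consumed and produced is kept in a tank with sufficient stock, so only its net volume matters.

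\begin{definition}[Attainability]
A \emph{specification} is a finitely supported signed measure $\mu$ on $\R_+^N$. Its negative part lists the feeds and its positive part the products. It is \emph{attainable} if there are cycles whose net results $\mu_n$ are supported in a common bounded set and satisfy $\|\mu_n-\mu\|\to0$.
\end{definition}

Thus compositions must be met exactly, while an arbitrarily small error in volumes is tolerated.

\section{Limits on Cyclic Processes}

We first show that $\varphi_\theta$ behaves like a free energy, for each $\theta$ separately. The reason is \eqref{eq:sign}. A fluid and the adsorbent in equilibrium with it lie on the same side of two parallel hyperplanes.

\begin{lemma}\label{lem:column}
For every column and every $\theta$, the quantity $\int_0^1(\varepsilon\varphi_\theta(c)+S\psi_\theta(q))\dd z$ increases over any time interval by at most $\int Q\,(\varphi_\theta(c_{\rm in})-\varphi_\theta(c_{\rm out}))\dd t$.
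\end{lemma}

The proof is in Appendix~\ref{app:column}. Over a full cycle the stored quantity returns to its initial value, which leaves a condition on the feeds and products alone.

\begin{theorem}\label{thm:necessary}
The net result of every cycle, and every attainable specification, satisfies
\begin{align}
\pair f\mu&=0\qquad\text{for every affine function }f, \tag{C1}\label{C1}\\
\pair{\varphi_\theta}\mu&\le0\qquad\text{for every }\theta. \tag{C2}\label{C2}
\end{align}
\end{theorem}

Condition \eqref{C1} is conservation of volume and of each solute. Condition \eqref{C2} implies, in particular, that if all feeds lie in $K$ then so do all products, since $\varphi_{b_k}$ is nonnegative and vanishes on the feeds.

\begin{excont}[Continued]
Every product of a cycle supplied with feed and solvent satisfies $c_1+c_2/3\le1$ and $2c_2-4c_1\le1$. Pure solute $1$ can therefore be delivered at no more than twice its feed concentration, and pure solute $2$ at no more than a third of its feed concentration.
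\end{excont}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Condition \eqref{C1} is the sum of the material balances of all units. For \eqref{C2}, consider a tank with volume $V>0$ and composition $c$. The quantity $Y=VL_\theta(c)$ is linear in the volume and the amounts of solute, so
\[
\dot Y=\sum Q_{\rm in}L_\theta(c_{\rm in})-Q_{\rm out}L_\theta(c).
\]
Considering the cases $Y>0$ and $Y\le0$ separately, we find that almost everywhere
\[
\frac{\mathrm d}{\mathrm dt}\big(V\varphi_\theta(c)\big)\le\sum Q_{\rm in}\varphi_\theta(c_{\rm in})-Q_{\rm out}\varphi_\theta(c).
\]
At a junction, or an empty tank, the outflow of $\varphi_\theta$ is at most the inflow by convexity. The same applies when an output is collected in a product vessel.

Add these inequalities to those of Lemma~\ref{lem:column} and integrate over the cycle. Internal streams cancel and the stored terms do not change, which gives \eqref{C2}. Both conditions pass to attainable specifications, because the functions involved are bounded on bounded sets.
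\end{proof}

\section{Attaining the Limits}

We now show that no further restriction exists. All our cycles are built from two operations. The first is \emph{mixing}, whose net result is
\[
[sw+(1-s)w']-s[w]-(1-s)[w'],\qquad 0\le s\le1 .
\]
The second is to \emph{flush} a column with a fluid that differs from its contents in only one coordinate.

\begin{lemma}\label{lem:flush}
Let $w,w'\in K$ differ only in the coordinate $u_k$. Set
\[
(\alpha,\beta)=\begin{cases}
\Big(\sqrt{\lambda_k(w)\lambda_k(w')},\ \sqrt{\lambda_k(w)\lambda_k(w')}\Big)&\text{if }u_k(w')>u_k(w),\\[3pt]
\big(\lambda_k(w),\ \lambda_k(w')\big)&\text{if }u_k(w')<u_k(w).
\end{cases}
\]
If an ideal column in the uniform state $w$ is fed a volume $\varepsilon+S\beta$ of $w'$, it ends in the uniform state $w'$. Its effluent is a volume $\varepsilon+S\alpha$ of $w$, followed by a volume $S(\beta-\alpha)$ whose pooled composition lies on the segment from $w$ to $w'$.
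\end{lemma}

The first case is a shock and the second a rarefaction; see Appendix~\ref{app:flush}. A \emph{loop} is a finite sequence of flushes that returns a column to its initial state. With a tank for each fluid involved, every loop is a cycle. The terms in $\varepsilon$ cancel around a loop, so we omit them. Two loops are already enough to improve on the SMB.

\begin{excont}[Continued]
Consider the following compositions.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
&$O$&$R$&$E$&$A$&$G$&$P$\\
\midrule
$c$&$(0,0)$&$(\frac13,0)$&$(0,\frac13)$&$(0,\frac12)$&$(\frac29,\frac59)$&$(\frac16,\frac56)$\\[3pt]
$u$&$(1,\frac12)$&$(\frac43,\frac12)$&$(1,\frac23)$&$(1,\frac34)$&$(\frac43,\frac23)$&$(\frac43,\frac34)$\\
\bottomrule
\end{tabular}
\end{center}
A column with $S=4$ runs the loop $O\to R\to G\to P\to A\to O$. A column with $S=8$ runs the loop $E\to G\to P\to A\to E$. Lemma~\ref{lem:flush} and the material balances give the following volumes.
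\begin{center}
\begin{tabular}{cccl}
\toprule
Flush&$S$&Fed&Effluent\\
\midrule
$O\to R$&$4$&$3$ of $R$&$3$ of $O$\\
$R\to G$&$4$&$9/2$ of $G$&$9/2$ of $R$\\
$E\to G$&$8$&$9/2$ of $G$&$9/2$ of $E$\\
$G\to P$&$4+8$&$9$ of $P$&$9$ of $G$\\
$P\to A$&$4+8$&$8$ of $A$&volume $8$ with solute amounts $(1,6)$\\
$A\to O$&$4$&$8$ of $O$&$32/9$ of $A$, then $40/9$ with amounts $(0,8/9)$\\
$A\to E$&$8$&$9$ of $E$&$64/9$ of $A$, then $17/9$ with amounts $(0,7/9)$\\
\bottomrule
\end{tabular}
\end{center}
Mixing the effluent of $P\to A$ with one unit of feed gives the required $9$ units of $P$. From the last two rows we retain $8$ units of $A$ and pool the rest, which gives $9$ units of $E$. The net result is
\[
\tfrac32[R]+\tfrac92[E]-[c^F]-5[O],
\]
a complete separation with $5$ volumes of solvent.
\end{excont}

In general, finely subdivided loops can be run in either direction with almost no loss. This severely restricts the functions that decrease under all of them.

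\begin{lemma}\label{lem:classification}
Let $f:K\to\R$ be bounded. Suppose that $\pair f\mu\le0$ whenever $\mu$ is the net result of a mixing or a loop in $K$. Then $f$ is a pointwise limit of functions of the form
\[
\text{\rm affine function}+\sum_ja_j\varphi_{\theta_j},\qquad a_j\ge0 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:classification}. In outline, mixing forces $f$ to be convex. Running a loop in both directions forces $\oint\lambda_k\dd f=0$. This identity determines $f$ from its values on the axes, where every convex function is a limit of combinations of hinges. The lemma yields our main result.

\begin{theorem}\label{thm:sufficient}
Let $\mu$ be a specification in which every feed is either solvent or contains all $N$ solutes, and at least one feed is not solvent. Then $\mu$ is attainable if and only if it satisfies \eqref{C1} and \eqref{C2}. In that case it is attainable with ideal columns, using only compositions in the set $K$ for which $b_k$ is the largest value of $u_k$ among the feeds.
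\end{theorem}

The theorem answers question (i). The flowsheet, the schedule and the column profiles have all disappeared from the answer.

\begin{proof}
Necessity is Theorem~\ref{thm:necessary}. Suppose that \eqref{C1} and \eqref{C2} hold. By the assumption on the feeds, $h_k<b_k<h_{k-1}$ for every $k$. The feeds lie in $K$, and by \eqref{C2} so do the products.

Let $\mathcal C\subset\ell^1(K)$ be the convex cone generated by the net results of mixings and loops in $K$. Every element of $\mathcal C$ is the net result of a cycle, so it suffices to show that $\mu$ lies in the norm closure of $\mathcal C$.

If it does not, the Hahn--Banach theorem gives $f\in\ell^\infty(K)$ that is nonpositive on $\mathcal C$ and has $\pair f\mu>0$. By Lemma~\ref{lem:classification}, $f$ is a pointwise limit of functions $f_n$, each an affine function plus a nonnegative combination of the $\varphi_\theta$. Conditions \eqref{C1} and \eqref{C2} give $\pair{f_n}\mu\le0$. Since $\mu$ has finite support, $\pair f\mu\le0$, a contradiction.
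\end{proof}

\section{Minimizing Solvent Use}

We turn to complete separation. Fix a feed $c^F$ that contains every solute, and let $u$ denote its coordinates. Put
\[
c_k^*=\frac{u_k}{h_k}-1,\qquad
V_k=\frac{c_k^F}{c_k^*}=\prod_{j\ne k}\frac{u_j-h_k}{h_j-h_k},\qquad
D^*=\sum_{k=1}^NV_k-1 .
\]
The second expression for $V_k$ comes from \eqref{eq:cu}. It shows that $V_N>1$, so $D^*>0$.

\begin{theorem}\label{thm:solvent}
Consider cycles whose only inputs are one unit of feed and a volume $D$ of solvent.
\begin{enumerate}[label=\rm(\alph*)]
\item If the cycle has $N$ products, possibly among other outputs, and product $k$ contains an amount $m_{ki}$ of solute $i$, then
\begin{equation}\label{eq:lower}
D\ge\sum_{k,i}\frac{h_im_{ki}}{u_k-h_i}-1 .
\end{equation}
In particular, a complete separation requires $D\ge D^*$.
\item For every $\eta>0$, there is a cycle with ideal columns and $D\le D^*+\eta$ that delivers, for each $k$, a volume at least $(1-\eta)V_k$ of pure solute $k$ at concentration $c_k^*$.
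\end{enumerate}
\end{theorem}

The right side of \eqref{eq:lower} tends to $D^*$ as the purities and recoveries tend to one. Thus $D^*$ is the exact limit, which answers question (ii). The rule is simple: solute $k$ can be recovered at the concentration whose $k$-th coordinate equals that of the feed, and at no higher concentration. For a dilute feed, $V_k\to1$ and $D^*\to N-1$, whatever the Henry constants.

For two solutes we can compare $D^*$ with triangle theory. Let $D_{\rm SMB}$ be the solvent use at the optimal operating point of \citet{mazzotti}, which is recalled in Appendix~\ref{app:smb}.

\begin{proposition}\label{prop:smb}
For $N=2$ and a feed $(c_1,c_2)$ with $c_1,c_2>0$,
\begin{align*}
D^*&=\frac{\sqrt{\big(H_2(1+c_1)-H_1(1+c_2)\big)^2+4H_1H_2c_1c_2}}{H_2-H_1},\\
D_{\rm SMB}&=D^*+\frac{H_1c_1+H_2c_2}{H_2-H_1}.
\end{align*}
\end{proposition}

The answer to question (iii) is therefore negative for every such feed. For a fixed feed, $D_{\rm SMB}/D^*\to2$ as $H_2/H_1\to1$. For fixed Henry constants, take $c_2=H_2/H_1-1$ and let $c_1\to0$. Then $D^*\to0$ while $D_{\rm SMB}\to H_2/H_1$, so the ratio is unbounded.

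\begin{excont}[Continued]
Here $(c_1^*,c_2^*)=(1,\frac12)$ and $(V_1,V_2)=(\frac12,3)$. The volumes per unit of feed compare as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
&Product 1&Product 2&Solvent\\
\midrule
SMB at its optimum&$1$&$6$&$6$\\
Two-column cycle above&$3/2$&$9/2$&$5$\\
Limit over all cycles&$1/2$&$3$&$5/2$\\
\bottomrule
\end{tabular}
\end{center}
\end{excont}

The cycles given by Theorem~\ref{thm:sufficient} may consume small volumes of unlisted fluids. To prove Theorem~\ref{thm:solvent} we must make these fluids inside the plant. The following lemma, proved in Appendix~\ref{app:supply}, does so.

\begin{lemma}\label{lem:supply}
Let $b=u$. There is a constant $C$ such that one unit of any $c\in K$ can be produced, along with other outputs, by a cycle whose only inputs are feed and solvent, of total volume at most $C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:solvent}]
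(a) By Theorem~\ref{thm:necessary}, every product satisfies $L_{u_k}\le0$. Hence product $k$ has volume at least $\sum_ih_im_{ki}/(u_k-h_i)$. The volumes of all outputs add up to $1+D$, which gives \eqref{eq:lower}. For a complete separation, the $k$-th bound equals $V_k$.

(b) Let $e_k$ be the $k$-th unit vector, and consider
\[
\mu=\sum_kV_k[c_k^*e_k]-[c^F]-D^*[0].
\]
It satisfies \eqref{C1} by construction. By \eqref{eq:axis}, $\varphi_\theta$ is positive on product $k$ only when $\theta\in(h_k,u_k)$. These intervals are disjoint, so it suffices to check \eqref{C2} for $\theta$ in one of them. There \eqref{eq:product} and \eqref{eq:axis} give
\[
\pair{\varphi_\theta}\mu=\frac{u_k-\theta}{\theta-h_k}\big(G_k(h_k)-G_k(\theta)\big),\qquad
G_k(\theta)=\prod_{j\ne k}\frac{u_j-\theta}{h_j-\theta}.
\]
Each factor of $G_k$ is positive on $[h_k,u_k]$, and has derivative $(u_j-h_j)/(h_j-\theta)^2>0$. So $G_k$ is increasing, and \eqref{C2} holds.

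By Theorem~\ref{thm:sufficient}, for any $\eta'>0$ some cycle has a net result supported in $K$ and within $\eta'$ of $\mu$. Its inputs other than feed and solvent have total volume at most $\eta'$. We supply them using Lemma~\ref{lem:supply}. The combined cycle consumes only feed and solvent, in volumes $1+O(\eta')$ and $D^*+O(\eta')$, and delivers at least $V_k-\eta'$ of each product. Rescaling to one unit of feed and taking $\eta'$ small proves (b).
\end{proof}

\section{Discussion \& Concluding Remarks}

For the Langmuir isotherm, the capabilities of all cyclic processes are described by one family of inequalities. This gives a benchmark for any proposed scheme. It also handles incomplete separations: when the amounts of solute in each product are prescribed, \eqref{C2} is convex in the product volumes, so the least solvent use is the value of a convex program.

The result concerns solvent alone. Our existence proof does not bound the number of columns or the amount of adsorbent needed to come within $\eta$ of the limit, and it uses ideal columns. The trade-off with productivity and column efficiency remains open, although the example shows that gains begin with two columns.

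The lower bound also has a definite scope. It does not cover solvent or temperature gradients, which change the isotherm, or separations that exploit different transport rates of different solutes. It would be interesting to find the corresponding inequalities for those processes, for other isotherms, and for plants that combine several adsorbents.

{\small
\begin{thebibliography}{99}

\bibitem[Bailly and Tondeur(1982)]{bailly}
M.~Bailly and D.~Tondeur. Recycle optimization in non-linear productive chromatography, I. \emph{Chemical Engineering Science}, 37:1199--1212, 1982.

\bibitem[Broughton and Gerhold(1961)]{broughton}
D.~B. Broughton and C.~G. Gerhold. Continuous sorption process employing fixed bed of sorbent and moving inlets and outlets. US Patent 2,985,589, 1961.

\bibitem[Feinberg and Lavine(1983)]{feinberg}
M.~Feinberg and R.~Lavine. Thermodynamics based on the Hahn--Banach theorem: the Clausius inequality. \emph{Archive for Rational Mechanics and Analysis}, 82:203--293, 1983.

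\bibitem[Helfferich and Klein(1970)]{helfferich}
F.~Helfferich and G.~Klein. \emph{Multicomponent Chromatography: Theory of Interference}. Marcel Dekker, 1970.

\bibitem[James et~al.(1995)]{james}
F.~James, Y.-J. Peng, and B.~Perthame. Kinetic formulation for chromatography and some other hyperbolic systems. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 74:367--385, 1995.

\bibitem[Kawajiri and Biegler(2006)]{kawajiri}
Y.~Kawajiri and L.~T. Biegler. Nonlinear programming superstructure for optimal dynamic operations of simulated moving bed processes. \emph{Industrial \& Engineering Chemistry Research}, 45:8503--8513, 2006.

\bibitem[Ke{\ss}ler and Seidel-Morgenstern(2008)]{kessler}
L.~C. Ke{\ss}ler and A.~Seidel-Morgenstern. Improving performance of simulated moving bed chromatography by fractionation and feed-back of outlet streams. \emph{Journal of Chromatography A}, 1207:55--71, 2008.

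\bibitem[Kruzhkov(1970)]{kruzhkov}
S.~N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Mathematics of the USSR-Sbornik}, 10:217--243, 1970.

\bibitem[Ludemann-Hombourger et~al.(2000)]{varicol}
O.~Ludemann-Hombourger, R.-M. Nicoud, and M.~Bailly. The ``VARICOL'' process: a new multicolumn continuous chromatographic process. \emph{Separation Science and Technology}, 35:1829--1862, 2000.

\bibitem[Mazzotti et~al.(1997)]{mazzotti}
M.~Mazzotti, G.~Storti, and M.~Morbidelli. Optimal operation of simulated moving bed units for nonlinear chromatographic separations. \emph{Journal of Chromatography A}, 769:3--24, 1997.

\bibitem[Rajendran et~al.(2009)]{rajendran}
A.~Rajendran, G.~Paredes, and M.~Mazzotti. Simulated moving bed chromatography for the separation of enantiomers. \emph{Journal of Chromatography A}, 1216:709--738, 2009.

\bibitem[Rhee et~al.(1970)]{rhee}
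H.-K. Rhee, R.~Aris, and N.~R. Amundson. On the theory of multicomponent chromatography. \emph{Philosophical Transactions of the Royal Society A}, 267:419--455, 1970.

\bibitem[Schramm et~al.(2003)]{modicon}
H.~Schramm, M.~Kaspereit, A.~Kienle, and A.~Seidel-Morgenstern. Simulated moving bed process with cyclic modulation of the feed concentration. \emph{Journal of Chromatography A}, 1006:77--86, 2003.

\bibitem[Serre(2000)]{serre}
D.~Serre. \emph{Systems of Conservation Laws 2}. Cambridge University Press, 2000.

\bibitem[Siitonen and Sainio(2015)]{siitonen}
J.~Siitonen and T.~Sainio. Unified design of chromatographic separation processes. \emph{Chemical Engineering Science}, 122:436--451, 2015.

\bibitem[Storti et~al.(1993)]{storti}
G.~Storti, M.~Mazzotti, M.~Morbidelli, and S.~Carr\`a. Robust design of binary countercurrent adsorption separation processes. \emph{AIChE Journal}, 39:471--492, 1993.

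\bibitem[Temple(1983)]{temple}
B.~Temple. Systems of conservation laws with invariant submanifolds. \emph{Transactions of the American Mathematical Society}, 280:781--795, 1983.

\bibitem[Underwood(1948)]{underwood}
A.~J.~V. Underwood. Fractional distillation of multicomponent mixtures. \emph{Chemical Engineering Progress}, 44:603--614, 1948.

\bibitem[Wankat(2001)]{wankat}
P.~C. Wankat. Simulated moving bed cascades for ternary separations. \emph{Industrial \& Engineering Chemistry Research}, 40:6185--6193, 2001.

\bibitem[Zhang et~al.(2003)]{powerfeed}
Z.~Zhang, M.~Mazzotti, and M.~Morbidelli. PowerFeed operation of simulated moving bed units: changing flow-rates during the switching interval. \emph{Journal of Chromatography A}, 1006:87--99, 2003.

\end{thebibliography}
}

\newpage
\appendix

\section{Notation Table}\label{app:notation}

\begin{center}
\begin{tabular}{ll}
\toprule
$c$, $q$&fluid composition and adsorbent loading\\
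$H_i$, $h_i$&Henry constant of solute $i$, and its reciprocal\\
$L_\theta$, $M_\theta$&affine functions of $c$ and of $q$ with the same linear part\\
$\varphi_\theta$, $\psi_\theta$&their positive parts\\
$u_k$, $\lambda_k$&$k$-th coordinate, and the slope of the isotherm along it\\
$K$&compositions with $h_k\le u_k\le b_k$ for all $k$\\
$\varepsilon$, $S$, $Q$&fluid volume, adsorbent volume and flow rate of a column\\
$\mu$&net result of a cycle, or a specification\\
$c_k^*$, $V_k$&optimal concentration and volume of product $k$\\
$D^*$&least solvent per unit of feed\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of Lemma~\ref{lem:column}}\label{app:column}

By \eqref{eq:sign}, $L_\theta(c)$ and $M_\theta(q(c))$ have the same sign. Since the two functions have the same linear part, $\varphi_\theta$ and $\psi_\theta$ have a common subgradient at every equilibrium pair. For an ideal column, the claim is therefore the integral of \eqref{eq:entropy}.

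For a non-ideal column, put $\ell=L_\theta(c)$ and $m=M_\theta(q)$. Equation \eqref{eq:column} gives
\[
\varepsilon\ell_t+Sm_t+Q\ell_z=\nu\ell_{zz}.
\]
Let $g$ be smooth and convex with $0\le g'\le1$. Multiply by $g'(\ell)$ and integrate in $z$. The dispersion term contributes $-\nu\int g''(\ell)\ell_z^2\le0$ in the interior. At the inlet, the boundary condition and convexity give
\[
Qg(\ell)-\nu g'(\ell)\ell_z=Q\big(g(\ell)+g'(\ell)(\ell_{\rm in}-\ell)\big)\le Qg(\ell_{\rm in}).
\]
Hence
\[
\frac{\mathrm d}{\mathrm dt}\int_0^1\big(\varepsilon g(\ell)+Sg(m)\big)\dd z
\le Q\big(g(\ell_{\rm in})-g(\ell_{\rm out})\big)+S\int_0^1\big(g'(m)-g'(\ell)\big)m_t\dd z .
\]
Integrate in time, and let $g$ tend to the positive part with $g'\to\mathbf 1_{(0,\infty)}$ pointwise. By dominated convergence and \eqref{eq:sign}, the last integrand may be replaced by
\[
\big(\mathbf 1_{m>0}-\mathbf 1_{m^*>0}\big)m_t,\qquad m^*=M_\theta(q(c)).
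\]
If $q=q(c)$, this vanishes. Otherwise $m_t=\kappa(m^*-m)$, and it is nonpositive. \qed

\section{Proof of Lemma~\ref{lem:flush}}\label{app:flush}

Parametrize the segment from $w$ to $w'$ by $s=u_k$, running from $s_0$ to $s_1$. On it, $c$ is affine in $s$ and $\lambda_k=C/s^2$ for a constant $C>0$. Let $\Gamma(s)=-C/s$, and let $v$ be the volume fed so far. By \eqref{eq:lambda}, a function with values in the segment solves \eqref{eq:column} exactly when
\[
\partial_zs+\partial_v\big(\varepsilon s+S\Gamma(s)\big)=0 .
\]
With $z$ as the evolution variable, this is a scalar conservation law with strictly concave flux. The data at $z=0$ are $s_0$ for $v<0$ and $s_1$ for $v>0$. We take the entropy solution \citep{kruzhkov}.

If $s_1>s_0$, it is a single shock, which reaches $z=1$ at
\[
v=\varepsilon+S\,\frac{\Gamma(s_1)-\Gamma(s_0)}{s_1-s_0}=\varepsilon+\frac{SC}{s_0s_1}.
\]
If $s_1<s_0$, it is a centered rarefaction, in which the level $s$ reaches $z=1$ at $v=\varepsilon+S\lambda_k(s)$. In both cases the column is uniformly in state $w'$ once the wave has left, and the effluent is as claimed.

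It remains to check \eqref{eq:entropy}. Let $\varphi,\psi$ be convex with common subgradients at equilibrium. Along the segment, $\varphi$ is convex in $s$, and \eqref{eq:lambda} gives $\mathrm d\psi/\mathrm ds=\Gamma'(s)\,\mathrm d\varphi/\mathrm ds$ almost everywhere. So $\varphi$ is a convex entropy of the scalar law with entropy flux $\varepsilon\varphi+S\psi$, and \eqref{eq:entropy} is its entropy inequality. \qed

\section{Proof of Lemma~\ref{lem:classification}}\label{app:classification}

The hypothesis on mixing says that $f$ is convex on $K$. Being bounded, it has bounded variation on every segment, although it may jump at the endpoints.

\paragraph{Step 1: The loop identity.}
Let $\gamma$ be a closed path in $K$ made of finitely many segments, each parallel to a coordinate direction in the variables $u$. We claim that
\begin{equation}\label{eq:loop}
\oint_\gamma\lambda_k\dd f=0 ,
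\end{equation}
where on each segment $k$ is the varying coordinate and the integral is a Riemann--Stieltjes integral.

Subdivide $\gamma$ with mesh $\Delta$, and run the resulting loop with $S=1$. A flush from $w$ to $w'$, with pooled remainder $w''$, contributes to $\pair f\mu$ the amount
\[
\alpha f(w)+(\beta-\alpha)f(w'')-\beta f(w')
=-\beta\big(f(w')-f(w)\big)+(\beta-\alpha)\big(f(w'')-f(w)\big).
\]
Here $\beta$ is a value of $\lambda_k$ on the small segment, and $\beta-\alpha=O(\Delta)$. The first terms therefore sum to $-\oint_\gamma\lambda_k\dd f+o(1)$. The second terms sum to at most $O(\Delta)$ times the variation of $f$ along $\gamma$, in absolute value. Since $\pair f\mu\le0$, the integral is nonnegative. Reversing $\gamma$ proves \eqref{eq:loop}.

Affine functions also satisfy \eqref{eq:loop}, because $\lambda_k\dd c_i=\mathrm dq_i$. So does each $\varphi_\theta$, because $\lambda_k\dd\varphi_\theta=\mathrm d\psi_\theta$ by \eqref{eq:sign} and \eqref{eq:lambda}.

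\paragraph{Step 2: Approximation on the axes.}
Interpolate $f$ linearly on each axis, using $n$ equal subintervals of $[h_k,b_k]$. The interpolants are convex and bounded by $\sup|f|$. They converge to $f$ at every point of the axis, since they agree with $f$ at the endpoints and $f$ is continuous between them.

For $\theta\in(h_k,b_k)$, equation \eqref{eq:axis} shows that $\varphi_\theta$ is a positive multiple of $(u_k-\theta)^+$ on axis $k$, and that it vanishes on every other axis. The function $c_k$ also vanishes on the other axes. Hence all $N$ interpolants are restrictions of a single function
\[
f_n=f(0)+\sum_k a'_kc_k+\sum_ja_j\varphi_{\theta_j},\qquad a_j\ge0 .
\]
Put $g_n=f_n-f$. Each $g_n$ is bounded and satisfies \eqref{eq:loop}. On the axes, the $g_n$ are uniformly bounded and tend to zero pointwise.

\paragraph{Step 3: From the axes to $K$.}
Let $K_r$ be the set of points at which at most $r$ coordinates satisfy $u_j>h_j$. Thus $K_1$ is the union of the axes, and $K_N=K$. We show by induction on $r$ that the $g_n$ are uniformly bounded on $K_r$ and tend to zero pointwise there.

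Take a point of $K_{r+1}\setminus K_r$, and two coordinates $k<l$ that exceed their lower limits. Fix the others, and write $(x,y)=(u_k,u_l)$ and $(x_0,y_0)=(h_k,h_l)$. The rectangle $[x_0,b_k]\times[y_0,b_l]$ lies in $K_{r+1}$, and its edges $x=x_0$ and $y=y_0$ lie in $K_r$. Up to a common constant,
\[
\lambda_k=\frac1{x^2y},\qquad\lambda_l=\frac1{xy^2},\qquad
A:=\lambda_l-\lambda_k=\frac{x-y}{x^2y^2}.
\]
Since $x-y\ge h_k-b_l>0$, the function $A$ is bounded away from zero.

Apply \eqref{eq:loop} to $g=g_n$ and the boundary of $[x_0,x]\times[y_0,y]$. Integrating by parts on each edge gives
\begin{multline}\label{eq:volterra}
(Ag)(x,y)-(Ag)(x,y_0)-(Ag)(x_0,y)+(Ag)(x_0,y_0)\\
=\int_{x_0}^x\frac2{s^3}\Big(\frac{g(s,y)}y-\frac{g(s,y_0)}{y_0}\Big)\dd s
-\int_{y_0}^y\frac2{s^3}\Big(\frac{g(x,s)}x-\frac{g(x_0,s)}{x_0}\Big)\dd s .
\end{multline}
Let $W_n(\rho)$ be the supremum of $|g_n|$ over the points of the rectangle with $(x-x_0)+(y-y_0)\le\rho$. By \eqref{eq:volterra},
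\[
W_n(\rho)\le C_1\sup_{K_r}|g_n|+C_1\int_0^\rho W_n(s)\dd s ,
\]
where $C_1$ depends only on $h$ and $b$. Gronwall's inequality bounds the $g_n$ uniformly on $K_{r+1}$.

Now let $e=\limsup_n|g_n|$. It is bounded on the rectangle and vanishes on its two lower edges. By \eqref{eq:volterra} and the reverse Fatou lemma,
\[
e(x,y)\le C_1\int_{x_0}^xe(s,y)\dd s+C_1\int_{y_0}^ye(x,s)\dd s .
\]
The same Gronwall argument gives $e=0$. This completes the induction, so $f_n\to f$ pointwise on $K$. \qed

\section{Proof of Lemma~\ref{lem:supply}}\label{app:supply}

For $I\subseteq\{1,\dots,N\}$, let $w_I$ have coordinates $b_k$ for $k\in I$ and $h_k$ otherwise. These are the corners of the box; they include solvent and the feed. Call a composition \emph{available} if it is feed or solvent, or is an output of a cycle whose only inputs are feed and solvent. By \eqref{eq:cu}, $c$ is affine in each coordinate, so every point of $K$ is a mixture of corners. As there are finitely many corners, it suffices to show that all are available.

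Suppose that $w_I$ and $w_J$ are available, where $I\subset J$ and $J\setminus I=\{k_1<\dots<k_r\}$ with $r\ge2$. Run the loop that starts at $w_I$, raises the coordinates $k_1,\dots,k_r$ in this order, and then lowers them in the same order. Take $S=1$, and consider an intermediate corner, reached by changing coordinate $k$ and left by changing coordinate $l>k$. We apply Lemma~\ref{lem:flush}.
\begin{itemize}[leftmargin=*]
\item On the way up, the loop consumes $C'/(h_kb_kh_l)$ of this corner and produces $C'/(b_kh_lb_l)$, for the same constant $C'>0$. Production is larger because $b_l<h_k$.
\item On the way down, the loop consumes $\lambda_k$ of this corner and produces $\lambda_l$, both evaluated at the corner. Production is larger because $u_l<u_k$.
\end{itemize}
The only net inputs of the loop are therefore $w_I$ and $w_J$, and every intermediate corner is available. In particular, $w_{I\cup\{k_1\}}$ and $w_{J\setminus\{k_1\}}$ are available.

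Any set between $I$ and $J$ lies between $I\cup\{k_1\}$ and $J$, or between $I$ and $J\setminus\{k_1\}$. By induction on $r$, all corners between $w_I$ and $w_J$ are available. Taking $I=\emptyset$ and $J=\{1,\dots,N\}$ proves the lemma. \qed

\section{Proof of Proposition~\ref{prop:smb}}\label{app:smb}

Let $\omega_k=1/u_k$, so that $\omega_1<H_1<\omega_2<H_2$, and write $d=H_2-H_1$. Equation \eqref{eq:cu} gives
\begin{gather*}
c_1=\frac{H_1-\omega_1}{\omega_1}V_1,\qquad V_1=\frac{H_2(\omega_2-H_1)}{\omega_2d},\\
c_2=\frac{H_2-\omega_2}{\omega_2}V_2,\qquad V_2=\frac{H_1(H_2-\omega_1)}{\omega_1d}.
\end{gather*}
It follows that
\[
D^*=\frac{u_1-u_2}{h_1-h_2}=\frac{\delta\,(\omega_2-\omega_1)}d .
\]
Clearing denominators in $L_{1/\omega}(c)=0$ shows that $\omega_1,\omega_2$ are the roots of
\[
\delta\,\omega^2-\big(H_2(1+c_1)+H_1(1+c_2)\big)\omega+H_1H_2=0 .
\]
Its discriminant is $\big(H_2(1+c_1)-H_1(1+c_2)\big)^2+4H_1H_2c_1c_2$, which gives the formula for $D^*$.

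Triangle theory describes the SMB by four flow ratios $m_1,\dots,m_4$. The flows of feed, product 1, product 2 and solvent are proportional to $m_3-m_2$, $m_3-m_4$, $m_1-m_2$ and $m_1-m_4$, respectively. The optimal point for complete separation found by \citet{mazzotti} is
\[
m_1=H_2,\qquad m_2=\frac{H_1\omega_2}{H_2},\qquad
m_3=\frac{\omega_2\big(\omega_1d+H_1(H_1-\omega_1)\big)}{H_1(H_2-\omega_1)},
\]
with $m_4$ the smaller root $m$ of
\begin{equation}\label{eq:m4}
(m_3-m)(H_1-m)=c_1(m_3-m_2)\,m .
\end{equation}
Direct subtraction gives
\[
m_3-m_2=\frac{\omega_1\omega_2d^2}{H_1H_2(H_2-\omega_1)},\qquad
\omega_2-m_3=\frac{\omega_2d\,(H_1-\omega_1)}{H_1(H_2-\omega_1)}>0 .
\]
Substituting these expressions and the formula for $c_1$ shows that $\omega_2$ solves \eqref{eq:m4}. The product of the roots is $H_1m_3$, so the other root is $H_1m_3/\omega_2<H_1<\omega_2$, and this is $m_4$. The product volumes per unit of feed are then
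\begin{align*}
\frac{m_3-m_4}{m_3-m_2}&=\frac{H_2(\omega_2-H_1)\big(\omega_1d+H_1(H_1-\omega_1)\big)}{\omega_1\omega_2d^2}=V_1+\frac{H_1c_1}d,\\
\frac{m_1-m_2}{m_3-m_2}&=\frac{H_1(H_2-\omega_1)\big(\omega_2d+H_2(H_2-\omega_2)\big)}{\omega_1\omega_2d^2}=V_2+\frac{H_2c_2}d .
\end{align*}
Adding these and subtracting one gives $D_{\rm SMB}=D^*+(H_1c_1+H_2c_2)/d$. \qed

\end{document}
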